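\documentclass[11pt,a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cnj*}{Conjecture}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\kk}{{\boldsymbol{k}}}

\begin{document}

\title{Point sets with few directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Directions, Rédei polynomial, Logarithmic derivations, Inverse theorems}
\subjclass[2020]{52C10, 14N20, 51E15, 11P70}

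\begin{abstract}
A finite subset of an affine space determines a direction if two of its points lie on a line with this direction. We prove that the least number of directions determined by $n$ points spanning $\C^d$ is $d+\binom d2\lceil\frac{n-1}{d}\rceil$, for $d=3$ and $n\neq5$, and for $d\ge4$ and $n\ge d^2+14$. For $d\ge4$ we also classify the spanning sets with at most $\frac{d(n+1)}2-\frac n{d-1}$ directions: in suitable coordinates they consist of roots of unity on the axes, and possibly the origin. The classification fails at $\frac{d(n+1)}2+1$. The lower bounds and the classification also hold in characteristic $p\ge n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field and let $U\subset\kk^d$, with $d\ge2$, be a set of $n$ points which is \textit{spanning}, i.e. contained in no affine hyperplane. Unless otherwise stated, the characteristic of $\kk$ is zero or a prime $p\ge n$. The set of directions of $U$ is
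$$D=D(U)=\{[u-v]\mid u,v\in U,\ u\neq v\}\subset\p^{d-1}(\kk).$$
A general set has $\binom n2$ directions. Roots of unity give sets with far fewer.

\begin{dfn}
Let $H\subset\kk^*$ be a subgroup of order $N$ and let $v_1,\dots,v_d$ be the standard basis of $\kk^d$. The \textit{Fermat set} of order $N$ is
$$F_{d,N}=\{0\}\cup Hv_1\cup\dots\cup Hv_d.$$
\end{dfn}

\begin{rmk}\label{fermat}
The set $F_{d,N}$ has $dN+1$ points. Its directions are the $[v_i]$ and the $[v_i-\zeta v_j]$ with $i<j$ and $\zeta\in H$, so there are $d+\binom d2N$ of them. For $d=2$ this is a case of Megyesi's construction (see \cite{R,Sz}).
\end{rmk}

The direction problem asks for the minimum of $|D|$, given $n$ and $d$, and for the sets which come close to it. The classical results are of three kinds:
\begin{itemize}
\item over $\R$ the question is due to Scott \cite{Sc}. Ungar \cite{U} proved the bound $2\lfloor n/2\rfloor$ in the plane. Pach, Pinchasi and Sharir \cite{PPS} proved, for $n\ge6$ points spanning $\R^3$, the bounds $2n-5$ ($n$ odd) and $2n-7$ ($n$ even). Fermat sets show that these bounds fail over $\C$;
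\item in $\F_p^2$ one has $|D|\ge(n+3)/2$, by Rédei and Megyesi \cite{R} for $n=p$ and by Sz\H{o}nyi \cite{Sz} for $n\le p$;
\item for $p$ points in $\F_p^2$ there are inverse theorems. Lovász and Schrijver \cite{LS} showed that $F_{2,(p-1)/2}$ is the only extremal set up to affine equivalence, and Gács \cite{G} showed that the other spanning sets have more than $2(p-1)/3$ directions.
\end{itemize}

Here we treat dimension $d\ge3$. We determine (see theorem \ref{minimum}) the exact minimum over $\C$, namely
$$d+\binom d2\Big\lceil\frac{n-1}d\Big\rceil,$$
for all $n\neq5$ when $d=3$ and for all $n\ge d^2+14$ when $d\ge4$. A quadratic condition on $n$ is necessary. For $d\ge4$ the formula comes from an inverse theorem, valid for every $n$ (see theorem \ref{structure}): if
$$|D|\le\frac{d(n+1)}2-\frac n{d-1},$$
then $U$ is affinely equivalent to a subset of a Fermat set with the same directions. This is false for $\frac{d(n+1)}2+1$ directions. Over $\F_p$ we obtain analogues of the theorems of Lovász--Schrijver and Gács in every dimension $d\ge4$ (see corollary \ref{prime}).

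The proofs use derivations tangent to the hyperplanes dual to the points of $U$, defined in lemma \ref{key}. They attach to $U$ a truncated numerical semigroup, which is an arithmetic progression when $|D|$ is small.

\section{Interpolation along a generic projection}

\subsection{Setting and notation}
Let $\lambda_0,\dots,\lambda_d$ be indeterminates and $L=\kk(\lambda_0,\dots,\lambda_d)$. For $u=(u_1,\dots,u_d)\in U$ put
$$t_u=\lambda_0+\lambda_1u_1+\dots+\lambda_du_d,$$
and let $R=\prod_{u\in U}(T-t_u)\in L[T]$ be the Rédei polynomial of $U$. For elements of $L[T]$, degrees and primes ($P'$, $P''$) refer to the variable $T$. The $t_u$ are distinct, so $\cA=L[T]/(R)$ is the algebra of functions from $U$ to $L$.

The $i$-th coordinate is interpolated by the polynomial
\begin{equation}\label{lagrange}
\gamma_i=\sum_{u\in U}u_i\prod_{v\in U\setminus\{u\}}\frac{T-t_v}{t_u-t_v},\qquad \gamma_i(t_u)=u_i.
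\end{equation}
Let $\cP\subset L[T]$ be the $L$-span of $1,\gamma_1,\dots,\gamma_d$. It consists of the polynomials $P$ of degree less than $n$ such that $P(t_u)$ is an affine function of $u$ with coefficients in $L$. Since $U$ is spanning, $\cP$ has dimension $d+1$ and is identified with the space of affine functions on $L^d$. It contains $T=\lambda_0+\sum_i\lambda_i\gamma_i$. Hence its nonconstant elements have exactly $d$ different degrees
$$1=e_1<e_2<\dots<e_d\le n-1.$$
These degrees are related to the directions in two ways.

\begin{lem}\label{poles}
We have $e_1+\dots+e_d\le|D|$ and $(n-e_d)\,|D|\le\binom n2$.
\end{lem}

\begin{proof}
For $b=[b_1:\dots:b_d]\in D$ write $\lambda(b)=\sum_{i\ge1}b_i\lambda_i$. By \eqref{lagrange}, the coefficient $c_{ij}$ of $T^j$ in $\gamma_i$ is a homogeneous rational function of degree $-j$, with poles only along the hyperplanes $\lambda(b)=0$, $b\in D$.

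We study one of these poles. A linear change of coordinates in $\kk^d$, together with the dual change of the $\lambda_i$, preserves the $t_u$ and acts on the $\gamma_i$ by a matrix in $\mathrm{GL}_d(\kk)$. So we may assume that $b=[1:0:\dots:0]$. Let $\cO$ be the localization of $\kk[\lambda_0,\dots,\lambda_d]$ at the prime ideal $(\lambda_1)$.

The lines of direction $b$ cut $U$ into classes. For a class $C$ put
$$R_C=\prod_{u\in C}(T-t_u),\qquad t_C=\lambda_0+\sum_{i\ge2}\lambda_iu_i\quad(u\in C).$$
If $u$ and $v$ are in different classes, $t_u-t_v$ is a unit of $\cO$. Thus the $R_C$ are pairwise comaximal in $\cO[T]$. For $i\ge2$ the coordinate $u_i$ is constant on each class. The Chinese remainder theorem then gives a polynomial in $\cO[T]$, of degree less than $n$, which is congruent to this constant modulo each $R_C$. By uniqueness of interpolation it is $\gamma_i$. Consequently
$$\rho:=\lambda_1\gamma_1=T-\lambda_0-\sum_{i\ge2}\lambda_i\gamma_i\in\cO[T],\qquad \rho\equiv T-t_C \pmod{R_C}.$$

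Consider $\Delta=\det(c_{i,e_j})_{1\le i,j\le d}$. It is not zero, because an element of $\cP$ with no term of degree $e_1,\dots,e_d$ is constant. We have just seen that its first row has at most a simple pole along $\lambda(b)=0$, and that the other rows have none. This holds for every $b$, so $\Delta\prod_{b\in D}\lambda(b)$ is a nonzero polynomial. Its degree is $|D|-\sum e_j$, which gives the first inequality.

Now let $\bar\rho$ be the reduction of $\rho$ modulo $\lambda_1$. It is congruent to $T-t_C$ modulo $(T-t_C)^{|C|}$. So it vanishes at the distinct elements $t_C$, and it is not zero since some class has at least two points. As $\deg\bar\rho\le e_d$, there are at most $e_d$ classes. The number of pairs of points with direction $b$ is therefore at least $\sum_C(|C|-1)\ge n-e_d$. Summing over $b\in D$ gives the second inequality.
\end{proof}

\subsection{Derivations tangent to the dual arrangement}
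To $P=\mu_0+\sum_{i\ge1}\mu_i\gamma_i\in\cP$ we associate the derivation $\partial_P=\sum_{i\ge0}\mu_i\,\partial/\partial\lambda_i$ of $L$. It acts on $L[T]$ through the coefficients, and $\partial_Pt_u=P(t_u)$.

\begin{lem}\label{key}
For $P\in\cP$, the derivation
$$\delta_P=\partial_P+P\,\frac{\partial}{\partial T}$$
of $L[T]$ preserves the ideal $(R)$, and $\delta_PQ\in\cP+(R)$ for every $Q\in\cP$.
\end{lem}

\begin{proof}
By the chain rule, $(\delta_PQ)(t_u)=\partial_P(Q(t_u))$ for every $Q\in L[T]$ and every $u\in U$. This gives the first assertion. If $Q(t_u)=\nu_0+\sum\nu_iu_i$, then $\partial_P(Q(t_u))=\partial_P\nu_0+\sum(\partial_P\nu_i)u_i$ is again affine in $u$.
\end{proof}

We will often use that an element of $\cP+(R)$ of degree less than $n$ belongs to $\cP$.

\begin{rmk}
Up to a denominator, $\delta_P$ is a logarithmic derivation of the arrangement $\{R=0\}$ in the sense of Saito \cite{Sa}. Comparing degrees in a differential relation goes back to Rédei \cite{R}. Differentiating a vector field along itself is the usual way to bound the number of its invariant lines; see Pereira \cite{P}.
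\end{rmk}

Let $A=\{e_1-1,\dots,e_d-1\}$. This is a subset of $\{0,\dots,n-2\}$ containing $0$.

\begin{lem}\label{semigroup}
If $a,a'\in A$ and $a+a'\le n-2$, then $a+a'\in A$.
\end{lem}

\begin{proof}
We may assume $a\ge1$. Take $P,Q\in\cP$ of degrees $a+1$ and $a'+1$. Since $0<a'+1<n$, the hypothesis on the characteristic gives $\deg Q'=a'$. Moreover $\deg\partial_PQ\le a'+1$. Hence $\delta_PQ=PQ'+\partial_PQ$ has degree $a+a'+1<n$, and it belongs to $\cP$ by lemma \ref{key}.
\end{proof}

We recall an elementary fact (see \cite[Chapter 1]{N}). If $B$ and $B'$ are nonempty finite sets of integers, then $|B+B'|\ge|B|+|B'|-1$. If equality holds and both sets have at least two elements, they are arithmetic progressions with the same difference.

\begin{lem}\label{dichotomy}
We have $|D|\ge d+\frac{(d-1)(n-1)}2$. Moreover one of the following holds:
\begin{itemize}
\item[(a)] $A=\{0,a,\dots,(d-1)a\}$ with $(d-1)a<n-1\le da$, and $|D|\ge d+\binom d2a$;
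\item[(b)] $|D|\ge\frac{d(n+1)}2-(n-e_d)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Sigma$ be the sum of the elements of $A$, so that $|D|\ge d+\Sigma$ by lemma \ref{poles}. For $0\le x\le n-2$ put $A_x=A\cap[0,x]$ and $\bar x=n-2-x$. Lemma \ref{semigroup} gives $A_x+A_{\bar x}\subset A$, hence
$$\iota(x):=d+1-|A_x|-|A_{\bar x}|\ge0.$$
Since $\sum_x|A_x|=d(n-1)-\Sigma$, we find
\begin{equation}\label{defect}
2\Sigma=(d-1)(n-1)+\sum_{x=0}^{n-2}\iota(x).
\end{equation}
This proves the first assertion.

Assume that $A$ is an arithmetic progression, with difference $a$. Then $(d-1)a\le n-2$ and $da\notin A$, so $da\ge n-1$ by lemma \ref{semigroup}. Thus (a) holds.

Assume now that $A$ is not an arithmetic progression, and let $n-e_d\le x\le e_d-2$. Then neither $A_x$ nor $A_{\bar x}$ contains $e_d-1$. If $\iota(x)=0$, both sets have at least two elements, and their sum is $A$ and has $|A_x|+|A_{\bar x}|-1$ elements. By the fact recalled above $A$ would be an arithmetic progression. So $\iota(x)\ge1$ for these $x$, and $\sum_x\iota(x)\ge2e_d-n-1$. Now \eqref{defect} gives $2\Sigma\ge d(n-1)-2(n-e_d)$, and (b) follows.
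\end{proof}

\begin{rmk}
For a set $A$ with the property of lemma \ref{semigroup}, the inequality $2\Sigma\ge(d-1)(n-1)$ is Problem 1 of the 1994 International Mathematical Olympiad. What matters below is the alternative between (a) and (b).
\end{rmk}

\subsection{Sets with few directions}
In case (a) the derivations allow us to recover $U$.

\begin{prop}\label{rigidity}
Assume that case {\rm(a)} of lemma \ref{dichotomy} holds and that $3a+1\le n$. Then $\kk^*$ has a subgroup of order $a$, the set $U$ is affinely equivalent over $\kk$ to a subset of $F_{d,a}$, and $|D|=d+\binom d2a$.
\end{prop}

\begin{proof}
If $a=1$ then $n=d+1$, and $U$ is equivalent to $F_{d,1}$. So let $a\ge2$ and put $m=a+1$. The degree of a nonconstant element of $\cP$ is congruent to $1$ modulo $a$. All positive integers less than $n$ are invertible in $\kk$.

\smallskip

$\bullet$ \textit{There is $\tau\in L$ such that $Z=T-\tau$ satisfies $Z^m\in\cP$.}

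Let $X\in\cP$ be monic of degree $m$. The polynomial $Y=\delta_XX=XX'+\partial_XX$ has degree $2m-1<n$, so $Y\in\cP$. Modulo polynomials of degree at most $2m-1$ we have
$$\delta_XY\equiv XX'^2+X^2X'',\qquad \delta_YX\equiv XX'^2,$$
and therefore
$$W:=m\,\delta_XY-(2m-1)\,\delta_YX\equiv XE,\qquad\text{where } E=mXX''-(m-1)X'^2.$$
The terms of degree $2m-2$ cancel in $E$, so $\deg W\le3m-3=3a<n$. By lemma \ref{key}, $W\in\cP$. Hence $\deg W\le2a+1=2m-1$, which means that $\deg E\le m-1$.

Choose $\tau$ so that $X$, expanded in $Z=T-\tau$, has no term in $Z^{m-1}$. If $X\neq Z^m$, let $\kappa Z^j$ be the leading term of $X-Z^m$, with $j\le m-2$. The coefficient of $Z^{m+j-2}$ in $E$ is
$$\kappa m\big(j(j-1)+m(m-1)-2(m-1)j\big)=\kappa m(m-j)(m-j-1)\neq0.$$
Thus $j\le1$. Since $1$ and $Z$ belong to $\cP$, so does $Z^m$.

\smallskip

From now on we compute in $\cA$. We view $\cP$ as a subspace of $\cA$, stable under all the $\delta_P$. Note that $Z^a\notin\cP$, because $2\le a<m$. Define an $L$-linear form $\omega$ on $\cP$ by $\omega(P)=\partial_P\tau$, and let $\cL=\ker\omega$. Then $\delta_PZ=P-\omega(P)$.

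\smallskip

$\bullet$ \textit{We have $\omega(1)=1$, $Z\in\cL$ and $Z^a\cL\subset\cL$.}

Since $\delta_P(Z^m)=mZ^a(P-\omega(P))$ belongs to $\cP$, we get
\begin{equation}\label{mult}
Z^aP\equiv\omega(P)Z^a\pmod{\cP}\qquad\text{for all }P\in\cP.
\end{equation}
For $P=1$ and $P=Z$ this gives $\omega(1)=1$ and $\omega(Z)=0$. It also gives $Z^a\cL\subset\cP$.

Let $c=\omega(Z^m)$. Then $Z^m-c\in\cL$, so $Z^{2a+1}-cZ^a\in\cP$. Applying $\delta_P$ with $P\in\cL$, we obtain
$$(2a+1)Z^{2a}P-acZ^{a-1}P-(\partial_Pc)Z^a\in\cP.$$
By \eqref{mult}, applied to $Z^aP\in\cP$, this becomes
\begin{equation}\label{second}
\big((2a+1)\,\omega(Z^aP)-\partial_Pc\big)Z^a-acZ^{a-1}P\in\cP\qquad\text{for all }P\in\cL.
\end{equation}
Take $P=Z^m-c$. If $c\neq0$, the element \eqref{second} is represented by a polynomial of degree $2a<n$. This is impossible, as $2a\not\equiv1\pmod a$. So $c=0$. Then \eqref{second} shows that $\omega(Z^aP)=0$ for all $P\in\cL$.

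\smallskip

$\bullet$ \textit{The set $U$ lies in a Fermat set.}

As $\omega(1)=1$, the form $\omega$ is the evaluation of affine functions at a point $o\in L^d$. The elements $Z,Z^{a+1},\dots,Z^{(d-1)a+1}$ belong to $\cL$ and have distinct degrees less than $n$. So they form a basis of $\cL$, that is, a system of affine coordinates on $L^d$ centered at $o$. In these coordinates a point $u\in U$ is
$$z_u\,(1,s_u,\dots,s_u^{d-1}),\qquad\text{where } z_u=t_u-\tau\ \text{ and }\ s_u=z_u^a.$$
Let $u\neq o$. Then $z_u\neq0$, and evaluation at $u$ is an eigenvector, with eigenvalue $s_u$, of the transpose of multiplication by $Z^a$ on $\cL$. Hence $s_u$ takes at most $d$ values on $U\setminus\{o\}$.

If $s_u=s_v$ for two such points, then $v-o=\zeta(u-o)$ with $\zeta=z_v/z_u$ and $\zeta^a=1$. Since $\kk$ is algebraically closed in $L$, we have $\zeta\in H:=\{h\in\kk\mid h^a=1\}$. As $n-1>(d-1)a\ge d$, this happens for some $u\neq v$, and then $o=(v-\zeta u)/(1-\zeta)\in\kk^d$.

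Choose one point $u\in U\setminus\{o\}$ for each value of $s_u$. The corresponding vectors $u-o$ generate $\kk^d$, so they form a basis. With this basis and the origin $o$ we have $U\subset F_{d,|H|}$. Finally, by (a) and remark \ref{fermat},
$$d+\binom d2a\le|D|\le d+\binom d2|H|.$$
As $|H|\le a$, both are equalities.
\end{proof}

\begin{thm}\label{structure}
Let $\kk$ have characteristic zero or $p\ge n$. Let $U$ be a spanning set of $n$ points in $\kk^d$, with $d\ge4$ and
$$|D(U)|\le\frac{d(n+1)}2-\frac n{d-1}.$$
Then $\kk^*$ has a subgroup of some order $N$, with $(d-1)N<n-1\le dN$, such that $U$ is affinely equivalent over $\kk$ to a subset of $F_{d,N}$ and $|D(U)|=d+\binom d2N$.
\end{thm}

\begin{proof}
By lemma \ref{dichotomy}, $|D|>(d-1)(n-1)/2$. The second inequality of lemma \ref{poles} then gives $n-e_d<n/(d-1)$. So case (b) of lemma \ref{dichotomy} contradicts the hypothesis, and case (a) holds. Since $d\ge4$, we have $3a\le(d-1)a<n-1$. Proposition \ref{rigidity} gives the result with $N=a$.
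\end{proof}

\begin{cor}\label{prime}
Let $U$ be a spanning set of $p$ points in $\F_p^d$, with $d\ge4$. Either $d$ divides $p-1$ and $U$ is affinely equivalent to $F_{d,(p-1)/d}$, or
$$|D(U)|>\frac{d(p+1)}2-\frac p{d-1}.$$
\end{cor}

\begin{proof}
If the inequality fails, theorem \ref{structure} gives a divisor $N$ of $p-1$ with $d-1<(p-1)/N\le d$. So $dN+1=p$, and $U$ is the whole Fermat set.
\end{proof}

\subsection{The least number of directions}

\begin{thm}\label{minimum}
Let $\kk$ have characteristic zero or $p\ge n$, and put $N=\lceil\frac{n-1}d\rceil$. Assume that $d=3$, $n\ge4$ and $n\neq5$, or that $d\ge4$ and $n\ge d^2+14$. Then every spanning set $U$ of $n$ points in $\kk^d$ satisfies
$$|D(U)|\ge d+\binom d2N.$$
The bound is attained if $\kk^*$ has a subgroup of order $N$, in particular if $\kk$ is algebraically closed. If $d\ge4$, or if $d=3$ and $n\equiv1\pmod3$, it is attained only by sets affinely equivalent to subsets of $F_{d,N}$.
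\end{thm}

\begin{proof}
The set $F_{d,N}$ has spanning subsets of $n$ points, and they have at most $d+\binom d2N$ directions. It remains to prove the lower bound and the last assertion.

\smallskip

Let $d\ge4$. Since $dN\le n+d-2$, we have
$$d+\binom d2N\le d+\frac{(d-1)(n+d-2)}2\le\frac{d(n+1)}2-\frac n{d-1}.$$
Indeed the second inequality is equivalent to
$$n\ge\frac{(d-1)(d^2-2d+2)}{d-3}=d^2+4+\frac{10}{d-3}.$$
So theorem \ref{structure} applies to every $U$ with $|D|\le d+\binom d2N$. It places $U$ in some $F_{d,N'}$, with $N'\ge N$ and $|D|=d+\binom d2N'$. Hence $N'=N$.

\smallskip

Let $d=3$. The number $3+3N$ is $n+2$, $n+3$ or $n+4$, according as $n$ is congruent to $1$, $0$ or $2$ modulo $3$. In case (a) of lemma \ref{dichotomy} we have $a\ge N$, so $|D|\ge3+3N$. If equality holds and $n\equiv1\pmod3$, then $3a+1=n$ and proposition \ref{rigidity} applies.

In case (b) put $\varepsilon=n-e_3$. By lemmas \ref{poles} and \ref{dichotomy},
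$$|D|\ge n+2,\qquad \varepsilon\ge\frac{3(n+1)}2-|D|,\qquad \varepsilon|D|\le\binom n2.$$
If $|D|=n+2$, we get $(n-1)(n+2)\le n(n-1)$, which is absurd. So $|D|\ge n+3$, and this settles the residues $0$ and $1$. If $|D|=n+3$, we get $(n-3)(n+3)\le n(n-1)$, i.e. $n\le9$. For the residue $2$ only $n=8$ is left. There $\varepsilon\ge3$, so $\varepsilon|D|\ge33>\binom82$, a contradiction.
\end{proof}

\section{Beyond the threshold}

Theorem \ref{structure} is not proved here for $d=3$. In this dimension the second inequality of lemma \ref{poles} excludes case (b) only very near the minimum, and the hypothesis $3a+1\le n$ of proposition \ref{rigidity} may fail. For $d\ge4$, an interval of length about $n/(d-1)$ separates theorem \ref{structure} from the first example of the next section. We expect this example to give the true threshold, up to a constant.

\begin{cnj*}
For every $d\ge3$ there is a constant $c_d$ such that every spanning set of $n$ points in $\C^d$ with at most $\frac{dn}2-c_d$ directions lies on $d$ concurrent lines.
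\end{cnj*}

\section{Examples}

The following sets show how far the hypotheses can be relaxed.

\begin{itemize}
\item \textbf{One more axis}: Let $H\subset\C^*$ have order $N\ge2$ and let
$$U=F_{d,N}\cup H(v_1+\dots+v_d).$$
Then $n=(d+1)N+1$, and as in remark \ref{fermat}
$$|D|\le d+1+\binom{d+1}2N=\frac{d(n+1)}2+1.$$
There are $d+1$ lines containing at least three points of $U$, whereas the only such lines for a Fermat set are its $d$ axes. So $U$ lies in no affine image of a Fermat set, and the threshold of theorem \ref{structure} cannot be raised to $\frac{d(n+1)}2+1$.

\item \textbf{Two short axes}: Let $d\ge3$ be odd and $N=d-1$. In $F_{d,N}\subset\C^d$, replace $H$ by its subgroup of index two on the first two axes. The new set has $n=d^2-2d+2$ points, so that $\lceil\frac{n-1}d\rceil=N$. It has only $d+\binom d2N-\frac N2$ directions. Thus the term $d^2$ in the hypothesis of theorem \ref{minimum} cannot be lowered by a constant factor.

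\item \textbf{Five points in $\C^3$}: For $d=3$ the previous set has five points and eight directions. The proof of theorem \ref{minimum} gives $|D|\ge8$ for $n=5$. So the minimum in $\C^3$ is known for every $n\ge4$: it is $8$ for $n=5$, and $3\lceil\frac{n+2}3\rceil$ otherwise.

\item \textbf{Small characteristic}: The set $U=\F_p^d$ has $n=p^d$ points and $\frac{n-1}{p-1}$ directions. For $d\ge3$ this is less than the bound of theorem \ref{minimum}, so some hypothesis on the characteristic is needed.
\end{itemize}

\end{document}
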